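\documentclass[11pt]{scrartcl}

\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Optimal Truthful Mechanisms for Cake Sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In cake sharing, $n$ agents select a subset of length at most $\alpha$ of a unit cake for common use, and each agent wants it to cover as much as possible of her desired piece.
Bei, Lu, and Suksompong showed that the leximin solution is truthful if agents can be blocked from cake that they do not claim.
It guarantees every agent a fraction $\alpha/(n-(n-1)\alpha)$ of her desired piece, which is optimal among truthful and position oblivious mechanisms.
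We give a deterministic truthful mechanism that guarantees the fraction $\alpha$ for every $n$ and needs no blocking.
No mechanism, truthful or not, can guarantee more.
We also determine the best guarantee of truthful and Pareto optimal mechanisms.
It is $\alpha/((n-1)-(n-2)\alpha)$ with blocking; without blocking, it is $\alpha$ for two agents and $0$ for three or more.
Finally, we show that without blocking, no truthful and position oblivious mechanism gives a positive guarantee.
\end{abstract}

\section{Introduction}

Many collective decisions consist of choosing part of a divisible resource that everyone will then use, such as the opening hours of a common facility.
\citet{BeiLuSu22} modeled these decisions as \emph{cake sharing}.
The resource is the interval $[0,1]$, each agent desires a union of subintervals, and a mechanism selects a subset of length at most $\alpha$.
The fairness of a mechanism is measured by its \emph{egalitarian ratio}, the fraction of her desired cake that every agent is sure to receive.

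If the desired pieces are known, the best ratio is $\alpha$: cut the cake at all endpoints of desired intervals and select an $\alpha$ fraction of every part.
If they are private, agents may misreport in two ways.
An agent can exaggerate her demand to obtain a larger share, or she can hide her interest in cake that will be selected for others anyway.
Bei et al.\ dealt with the second problem by letting the mechanism \emph{block} agents from cake that they do not claim.
They proved that the leximin solution is then truthful, with ratio $\alpha/(n-(n-1)\alpha)$ for $n$ agents.
They also proved that this is optimal among truthful mechanisms that are \emph{position oblivious}, meaning that utilities depend on the lengths of the desired pieces and their overlaps but not on their locations.

This ratio tends to $0$ as $n$ grows, yet to our knowledge no better one was known.
Without blocking, Bei et al.\ asked whether any non-trivial guarantee is possible.
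How much fairness must really be given up for the sake of truthfulness?

\subsection{Our Results}

We show that none has to be given up.
In Section~\ref{sec:sweep}, we present the \emph{sweep mechanism}, which makes one pass over the cake from left to right.
It is deterministic and truthful, does not block, and has egalitarian ratio exactly $\alpha$ for all $n$ and $\alpha$.
This improves on the leximin solution by the factor $n-(n-1)\alpha$ and answers the question of Bei et al.

Unlike the leximin solution, the sweep mechanism is not Pareto optimal, so we next determine the cost of Pareto optimality.
In Section~\ref{sec:two}, we show that there is no cost for two agents, even without blocking.
In Section~\ref{sec:PO}, we prove that the best ratio of a truthful and Pareto optimal mechanism with blocking is $\alpha/((n-1)-(n-2)\alpha)$.
Thus the leximin ratio can be beaten for every $n\ge2$ without losing efficiency.

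In Section~\ref{sec:impossibility}, we return to mechanisms without blocking.
Bei et al.\ showed that truthfulness, Pareto optimality, and position obliviousness together force the ratio to be $0$.
We show that Pareto optimality can be dropped from this statement, and that position obliviousness can be dropped instead exactly when $n\ge3$.
Table~\ref{tab:results} collects the resulting values, all of which are tight.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.9}
\begin{tabular}{lll}
\toprule
Further requirement & With blocking & Without blocking\\
\midrule
None & $\alpha$ \ (Thm.~\ref{thm:sweep}) & $\alpha$ \ (Thm.~\ref{thm:sweep})\\
Pareto optimal, $n=2$ & $\alpha$ \ (Thm.~\ref{thm:two}) & $\alpha$ \ (Thm.~\ref{thm:two})\\
Pareto optimal, $n\ge3$ & $\dfrac{\alpha}{(n-1)-(n-2)\alpha}$ \ (Thm.~\ref{thm:PO}) & $0$ \ (Thm.~\ref{thm:PO-zero})\\
Position oblivious & $\dfrac{\alpha}{n-(n-1)\alpha}$ \ (Bei et al.) & $0$ \ (Thm.~\ref{thm:oblivious})\\
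\bottomrule
\end{tabular}
\caption{The best egalitarian ratio of a truthful mechanism, for $n\ge2$ and $\alpha\in(0,1)$.}
\label{tab:results}
\end{table}

In Appendix~\ref{app:constant}, we show that the ratio $\alpha$ is not attainable for the larger class of piecewise constant utilities, although a ratio above $\alpha/2$ is attainable with blocking.

\subsection{Related Work}

The model and the questions that we study are due to \citet{BeiLuSu22}.
The journal version of their paper calls truthfulness with blocking \emph{excludable truthfulness}.
This notion goes back to \citet{AzizBoMo20}, who proved that leximin satisfies it when a lottery over finitely many alternatives is to be chosen.

In that lottery model, \citet{BrandlBrPe21} showed that efficiency, strategyproofness, and positive utility for all agents are incompatible with six agents and four alternatives.
Their theorem carries over to cake sharing without blocking when $n\ge6$ and $\alpha\le1/4$, whereas our Theorem~\ref{thm:PO-zero} covers all $n\ge3$ and all $\alpha$.
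\citet{SuzukiVo24} studied fairness and strategyproofness for fractional committees, and \citet{AzizLeVo26} studied approximate strategyproofness in budget division.
In these models the alternatives are fixed, so an equal fraction of each can be selected regardless of the reports.
No fixed subset of a cake plays this role, because an agent may desire exactly its complement.

In cake \emph{cutting}, \citet{ChenLaPa13} gave a truthful and envy-free mechanism for piecewise uniform utilities.
\citet{BeiHuSu20} gave one for two agents that disposes of no cake, and showed that such a mechanism cannot be position oblivious.
The idea that positions can help with truthfulness is therefore not new.
\citet{Francis22} obtained a truthful and proportional mechanism for chores.
For piecewise constant utilities, \citet{BuSoTa23} proved that truthfulness and proportionality are incompatible, and our appendix adapts their argument.
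Finally, our view of the budget as accumulating at a constant rate and being spent later is borrowed from the leaky bucket of network traffic control \citep{Turner86}.

\section{Preliminaries}

Let $N=\{1,\dots,n\}$ with $n\ge2$ be the set of agents, and fix $\alpha\in(0,1)$.
A \emph{piece} is a finite union of subintervals of $[0,1]$, and $\ell$ denotes length.
Throughout, equalities and inclusions between pieces are understood up to finitely many points.
We write $x^+=\max\{x,0\}$.

An \emph{instance} specifies a desired piece $W_i$ of positive length for each agent $i$, whose utility for a piece $S$ is $u_i(S)=\ell(S\cap W_i)$.
The endpoints of the maximal intervals of the pieces $W_i$, together with $0$ and $1$, are the \emph{breakpoints} $0=t_0<\dots<t_m=1$.
We call $I_j=[t_{j-1},t_j]$ an \emph{elementary interval}.

A piece is \emph{feasible} if its length is at most $\alpha$.
A \emph{mechanism} deterministically maps each instance to an \emph{allocation} $(A,A_1,\dots,A_n)$, where $A$ is feasible and $A_i\subseteq A$ is the part that agent $i$ may access.
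The mechanism is \emph{without blocking} if $A_i=A$ always holds, in which case we just write $A$ for the allocation.

\begin{definition}
A mechanism is
\begin{itemize}
\item \emph{truthful} if $u_i(A_i)\ge u_i(A_i')$ whenever $A_i$ is the part that agent $i$ receives in some instance and $A_i'$ is the part that she receives after changing only her own report;
\item \emph{Pareto optimal} if there is never a feasible piece $B$ with $u_i(B)\ge u_i(A_i)$ for all $i$ and strict inequality for some $i$;
\item \emph{position oblivious} if the utilities $u_i(A_i)$ depend only on the lengths, for all $E\subseteq N$, of the cake desired by exactly the agents in $E$.
\end{itemize}
Its \emph{egalitarian ratio} is the infimum of $u_i(A_i)/\ell(W_i)$ over all instances and agents.
\end{definition}

An agent may desire the entire cake, so the egalitarian ratio is never above $\alpha$.

Every Pareto optimal allocation has the following properties, since otherwise it could be improved by unblocking, adding, or exchanging some cake.
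\begin{enumerate}
\item[(P1)] $A\cap W_i\subseteq A_i$ for all $i$.
\item[(P2)] Either $\bigcup_i W_i\subseteq A$, or $\ell(A)=\alpha$ and $A\subseteq\bigcup_i W_i$.
\item[(P3)] Suppose that $X$ is desired by exactly the agents in $E$, and $Y$ by exactly the agents in $E'\supsetneq E$. If $\ell(A\cap X)>0$, then $Y\subseteq A$.
\end{enumerate}

The \emph{leximin solution} selects a feasible piece $A$ for which the utility vector, sorted in nondecreasing order, is lexicographically largest, and sets $A_i=A\cap W_i$.
It is Pareto optimal.
The following is the only external result that we use, and we need it only in Section~\ref{sec:PO}.

\begin{theorem}[\citealp{BeiLuSu22}]
\label{thm:leximin}
The leximin solution is truthful under any tie-breaking.
\end{theorem}

\section{Sweep Mechanism}
\label{sec:sweep}

In this section, we prove our main result.
Let $\gamma=1-\alpha$, so that a mechanism must discard length at least $\gamma$.
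Our mechanism scans the cake and discards until it has discarded enough to be able to keep the rest of some desired interval.

Formally, for a point $t$ that is not a breakpoint, let $d_i(t)$ be the right endpoint of the maximal interval of $W_i$ containing $t$, with $d_i(t)=\infty$ if $t\notin W_i$.
The \emph{deadline} of $t$ is $d(t)=\min_i d_i(t)$.
It takes a constant value $\delta_j\ge t_j$ inside each elementary interval $I_j$.

\begin{definition}[Sweep]
The \emph{sweep with head start} $h\ge0$ maintains a counter $K(t)$, equal to $h$ plus the length discarded from $[0,t]$.
For $j=1,\dots,m$ in turn, it discards the leftmost part of $I_j$ of length
\[
\min\bigl\{\ell(I_j),\ (\gamma\delta_j-K(t_{j-1}))^+\bigr\}
\]
and keeps the rest.
The \emph{sweep mechanism} uses $h=0$ and gives all agents access to the kept piece $A$.
\end{definition}

The mechanism is anonymous, runs in polynomial time, and returns at most $m$ intervals.
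Apart from finitely many points, every sweep obeys the rule
\begin{equation}
\label{eq:rule}
t\text{ is discarded}\iff K(t)<\gamma\, d(t).
\end{equation}

\begin{example}
Let $\alpha=1/2$, $W_1=[0,1/4]$, and $W_2=[1/4,1]$.
The leximin solution gives agent~2 only a third of her piece.
The sweep mechanism keeps $[1/8,1/4]\cup[5/8,1]$, which is half of each agent's piece.
An agent~2 who desires only $[5/8,1]$ need not exaggerate, since she receives all of it by reporting honestly.
If she desires $[1/4,5/8]$ instead, she receives only half of it.
In particular, the mechanism is not position oblivious.
\end{example}

\begin{theorem}
\label{thm:sweep}
For all $n$ and $\alpha$, the sweep mechanism is truthful without blocking and has egalitarian ratio $\alpha$.
\end{theorem}

The proof rests on two lemmas.
The first shows that, for a given value of the counter at the start of a desired interval, the sweep discards as little of that interval as the constraint $K(t)\ge\gamma t$ allows.

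\begin{lemma}
\label{lem:counter}
In every sweep, $K(t)\ge\gamma t$ for all $t$.
Moreover, if $[a,b]$ is a maximal interval of some $W_i$, then $K(b)=\max\{K(a),\gamma b\}$.
\end{lemma}

\begin{proof}
The function $K(t)-\gamma t$ is continuous, starts at $h\ge0$, and increases along discarded intervals.
Along kept intervals, \eqref{eq:rule} gives $K(t)\ge\gamma d(t)\ge\gamma t$.
This proves the first statement.
Since $K$ is nondecreasing, it follows that $K(b)\ge\max\{K(a),\gamma b\}$.
Inside $[a,b]$ we have $d(t)\le b$, so by \eqref{eq:rule} the counter grows there only while it is below $\gamma b$.
This gives the reverse inequality.
\end{proof}

The second lemma compares an honest report with a lie.
A lie can make the sweep discard more early on, which saves budget for later.
The lemma shows that the liar pays for any such saving in full with her own utility.

\begin{lemma}
\label{lem:compare}
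Let a sweep of an instance have counter $K$ and kept piece $A$.
Let a second sweep, in which only the report of agent $i$ and the head start may differ, have counter $K'$ and kept piece $A'$.
With $D=K'-K$, we have
\[
u_i(A)-u_i(A')\ge D(1)^+-D(0)^+.
\]
\end{lemma}

\begin{proof}
Partition $[0,1]$ into the maximal intervals of $W_i$ and the gaps that they leave.
By telescoping, it suffices to show for each part $[a,b]$ that
\begin{equation}
\label{eq:part}
u_i(A\cap[a,b])-u_i(A'\cap[a,b])\ge D(b)^+-D(a)^+.
\end{equation}

\underline{Case 1}: $[a,b]$ is a gap.
The left-hand side of \eqref{eq:part} is $0$.
Inside the gap we have $d=\min_{j\ne i}d_j$, so the deadlines $d'$ of the second sweep satisfy $d'\le d$.
If $D(t)>0$ and the second sweep discards $t$, then
\[
K(t)<K'(t)<\gamma d'(t)\le\gamma d(t),
\]
so the first sweep discards $t$ too.
Thus the continuous piecewise linear function $D$ has nonpositive slope wherever it is positive, and $D(b)^+\le D(a)^+$.

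\underline{Case 2}: $[a,b]$ is a maximal interval of $W_i$.
The left-hand side of \eqref{eq:part} is $D(b)-D(a)$, so we must show that $\min\{D(b),0\}\ge\min\{D(a),0\}$.
By Lemma~\ref{lem:counter}, either $K(b)=K(a)$ or $K(b)=\gamma b$.
In the former case, $D(b)\ge D(a)$ because $K'$ is nondecreasing.
In the latter, $D(b)\ge0$ because $K'(b)\ge\gamma b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sweep}]
By Lemma~\ref{lem:counter}, $\ell(A)=1-K(1)\le\alpha$.
By the same lemma, the length discarded from a maximal interval $[a,b]$ of $W_i$ is
\[
K(b)-K(a)=(\gamma b-K(a))^+\le\gamma(b-a).
\]
Hence $u_i(A)\ge\alpha\,\ell(W_i)$.
Truthfulness follows from Lemma~\ref{lem:compare} with $D(0)=0$.
\end{proof}

The sweep mechanism never keeps cake that nobody desires, but it may leave some budget unused.
A suitable head start removes this defect.

\begin{proposition}
Theorem~\ref{thm:sweep} also holds for the mechanism that uses the smallest head start for which $\ell(A)=\min\{\alpha,\ell(\bigcup_i W_i)\}$.
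\end{proposition}

\begin{proof}
The length $\ell(A)$ is continuous in $h$.
It is at most the stated minimum for $h=0$ and equals $\ell(\bigcup_i W_i)$ for $h=1$, so the required head start exists.
The proof that $u_i(A)\ge\alpha\,\ell(W_i)$ is unchanged.
If $\ell(A)<\alpha$, every agent receives her whole piece and cannot gain by lying.
Otherwise, the outcome $A'$ of any lie satisfies $D(1)-D(0)=\ell(A)-\ell(A')\ge0$, and Lemma~\ref{lem:compare} applies.
\end{proof}

\section{Pareto Optimality for Two Agents}
\label{sec:two}

A sweep may keep cake that one agent desires while discarding cake that all agents desire.
In this section, we show that this can be avoided when $n=2$.

\begin{theorem}
\label{thm:two}
For $n=2$ and every $\alpha$, there is a truthful and Pareto optimal mechanism without blocking whose egalitarian ratio is $\alpha$.
\end{theorem}

We join the ends of the cake to form a circle; equivalently, we extend all pieces to $\mathbb R$ with period $1$.
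For a piece $A$ of length exactly $\alpha$, its \emph{balance} $\beta_A$ is the continuous function that has slope $\alpha$ outside $A$, slope $\alpha-1$ inside $A$, and minimum value $0$.
It has period $1$ and satisfies
\begin{equation}
\label{eq:balance}
\ell(A\cap[p,q])=\alpha(q-p)+\beta_A(p)-\beta_A(q)\qquad\text{for all }p\le q.
\end{equation}
A \emph{round} of $A$ is an interval between two consecutive zeros of $\beta_A$.

\begin{definition}
A piece $A$ of length $\alpha$ \emph{protects} a piece $W$ if every round $[p,q]$ of $A$ contains a point $z$ such that $W\cap[p,z]\subseteq A$ and $A\cap[z,q]\subseteq W$.
\end{definition}

In words, once some of $W$ has been skipped, the rest of the round selects only cake in $W$.
Our first lemma states what this guarantees.

\begin{lemma}
\label{lem:protect}
Suppose that $A$ protects $W$.
\begin{enumerate}
\item[(a)] $\ell(A\cap W)\ge\alpha\,\ell(W)$.
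\item[(b)] Let $B$ be a piece of length $\alpha$, and let $J$ be an interval such that $\beta_A=\beta_B$ at its endpoints and $\beta_A>\beta_B$ in its interior. Then $\ell(A\cap W\cap J)\ge\ell(B\cap W\cap J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In a round $[p,q]$, the piece $A$ contains all of $W\cap[p,z]$.
By \eqref{eq:balance}, it also contains length $\alpha(q-z)+\beta_A(z)\ge\alpha(q-z)$ of $W\cap[z,q]$.
Now sum over the rounds in one period.

(b) Write $J=[p,q]$.
Since $\beta_A>0$ in its interior, $J$ lies within one round of $A$.
Hence there is $z\in J$ with $W\cap[p,z]\subseteq A$ and $A\cap[z,q]\subseteq W$.
On $[p,z]$, the piece $B$ cannot contain more of $W$ than $A$ does.
On $[z,q]$, equation \eqref{eq:balance} gives $\ell(A\cap W\cap[z,q])=\ell(A\cap[z,q])\ge\ell(B\cap[z,q])$.
\end{proof}

Next, we show that both agents can be protected by a piece that maximizes $u_1+u_2$.
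Let $C=W_1\cap W_2$.

\begin{lemma}
\label{lem:exists}
If $\ell(C)<\alpha<\ell(W_1\cup W_2)$, then there is a piece $A$ of length $\alpha$ with $C\subseteq A\subseteq W_1\cup W_2$ that protects both $W_1$ and $W_2$.
\end{lemma}

\begin{proof}
Read indices modulo $m$.
Consider the linear program that minimizes $\sum_{j=1}^m\beta_j$ subject to
\[
\beta_j=\beta_{j-1}+\alpha\,\ell(I_j)-x_j,\qquad\beta_j\ge0,\qquad0\le x_j\le\ell(I_j)\qquad\text{for all }j,
\]
where in addition $x_j=\ell(I_j)$ if both agents desire $I_j$, and $x_j=0$ if neither does.
The equations are solvable exactly when $\sum_j x_j=\alpha$, and their solutions can be shifted by any constant.
So the program is feasible by our assumption, and an optimal solution has $\min_j\beta_j=0$.
Fix an optimal solution, and let $A$ consist of the rightmost part of length $x_j$ of each $I_j$.
On each elementary interval, $\beta_A$ is concave with nonzero slopes, so it attains its minimum only at breakpoints.
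Thus $\beta_A(t_j)=\beta_j$, and every round is a union of elementary intervals.

Fix an agent $i$ and a round $[p,q]$.
If $W_i\cap[p,q]\subseteq A$, take $z=q$.
Otherwise, let $I_j$ be the first interval of the round that $i$ desires and that has $x_j<\ell(I_j)$, and let $z$ be its left endpoint.
Suppose that a later interval $I_k$ of the round has $x_k>0$ and is not desired by $i$.
Then each of $I_j$ and $I_k$ is desired by exactly one agent.
Also $\beta_j,\dots,\beta_{k-1}$ are positive, because the corresponding breakpoints are interior to the round.
For small $\varepsilon>0$, we can therefore increase $x_j$ by $\varepsilon$ and decrease each of $x_k,\beta_j,\dots,\beta_{k-1}$ by $\varepsilon$.
This contradicts optimality, so $A\cap[z,q]\subseteq W_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
If $\ell(C)\ge\alpha$, select a subset of $C$ of length $\alpha$.
Otherwise, if $\ell(W_1\cup W_2)\le\alpha$, select $W_1\cup W_2$.
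In the remaining case, select a piece given by Lemma~\ref{lem:exists}.
The outcome always maximizes $u_1+u_2$, so it is Pareto optimal.
In the first two cases, each agent has the highest utility that any feasible piece can give her, so she receives at least $\alpha\,\ell(W_i)$ and cannot gain by lying.
In the third case, the ratio follows from Lemma~\ref{lem:protect}(a).

It remains to consider an instance in the third case, with outcome $A$, and a lie by (say) agent~1, with outcome $A'$.
If the lie leads to the first case, then $A'\subseteq W_2$ and $u_1(A')\le\ell(C)\le u_1(A)$.
If it leads to the second, then $W_2\subseteq A'$ and $u_1(A')\le\alpha-\ell(W_2\setminus W_1)\le u_1(A)$.

Suppose that it leads to the third case, so that $A'$ has length $\alpha$ and protects $W_2$.
The function $D=\beta_{A'}-\beta_A$ is nonnegative at a zero of $\beta_A$ and nonpositive at a zero of $\beta_{A'}$, so it vanishes somewhere.
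We can thus cut one period into finitely many intervals $J$ such that $D$ vanishes at the endpoints of $J$ and is zero, negative, or positive throughout its interior.
We claim that $u_1(A\cap J)\ge u_1(A'\cap J)$ for each $J$.

If $D=0$ on $J$, then $A$ and $A'$ coincide there.
If $D<0$, the claim is Lemma~\ref{lem:protect}(b) for $A$ and $W_1$.
If $D>0$, the same lemma for $A'$ and $W_2$ gives $u_2(A'\cap J)\ge u_2(A\cap J)$.
In addition, $\ell(A\cap J)=\ell(A'\cap J)$ by \eqref{eq:balance}, and $C\subseteq A\subseteq W_1\cup W_2$.
Hence
\[
u_1(A'\cap J)+u_2(A'\cap J)\le\ell(A'\cap J)+\ell(C\cap J)=u_1(A\cap J)+u_2(A\cap J),
\]
and the claim follows.
Summing over $J$ completes the proof.
\end{proof}

The proof does not use the assumption $\ell(W_i)>0$, so the mechanism can also be run on a part of the cake in which an agent desires nothing.

\section{Pareto Optimality with Blocking}
\label{sec:PO}

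We now allow blocking and any number of agents.
Define
\[
\tau=\frac{\alpha}{n-1},\qquad\rho=\frac{\tau}{1-\alpha+\tau}=\frac{\alpha}{(n-1)-(n-2)\alpha}.
\]

\begin{theorem}
\label{thm:PO}
For all $n\ge2$ and $\alpha$, the highest egalitarian ratio of a truthful and Pareto optimal mechanism is exactly $\rho$.
\end{theorem}

We begin with the upper bound.
It uses the exaggeration from the upper bound of \citet{BeiLuSu22}, but one agent now takes over the role of position obliviousness: her report forces an efficient mechanism to select the cake that the liar really wants.

\begin{lemma}
\label{lem:upper}
Every truthful and Pareto optimal mechanism has egalitarian ratio at most $\rho$.
\end{lemma}

\begin{proof}
For small $\varepsilon>0$, let $W_1,\dots,W_{n-1}$ be disjoint pieces of length $\tau+\varepsilon$, let $W_n$ be their union, and let $Z$ be the rest of the cake.
Some agent $i<n$ receives utility at most $\tau$.
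Let her report $W_i\cup Z$ instead.
If a positive length of $Z$ is then selected, (P3) and (P1) give her access to all of $W_i$, contradicting truthfulness.
So none of $Z$ is selected.
Her utility according to the new report then equals her true utility, which is at most $\tau$ by truthfulness.
The ratio is therefore at most $\tau/(1-(n-2)(\tau+\varepsilon))$, which tends to $\rho$ as $\varepsilon\to0$.
\end{proof}

Theorem~\ref{thm:two} matches this bound for $n=2$, so assume from now on that $n\ge3$.
Give each agent the \emph{target} $g_i=\min\{\tau,\ell(W_i)\}$.
Call an instance \emph{easy} if some feasible piece meets all targets, and \emph{hard} otherwise.
At a high level, our mechanism applies the leximin solution to easy instances.
On hard instances, it meets the targets of agents $3,\dots,n$ and uses Theorem~\ref{thm:two} to divide the shortfall between agents $1$ and $2$.

Let $S$ be the cake desired by at least two agents.
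Put $P_i=W_i\setminus S$, $\sigma_i=\ell(W_i\cap S)$, and $q_i=g_i-\sigma_i$, and note that $q_i\le\ell(P_i)$.
Define the \emph{shortfall} $\Delta=\ell(S)+\sum_i q_i-\alpha$.

\begin{lemma}
\label{lem:hard}
In an easy instance, the leximin solution meets all targets.
In a hard instance, $\ell(S)<\tau$, all $q_i$ are nonnegative, $\Delta>0$, and every feasible piece $F$ satisfies
\begin{equation}
\label{eq:welfare}
\sum_i u_i(F)\le\sum_i g_i-\Delta,
\end{equation}
with equality if $S\subseteq F\subseteq\bigcup_i W_i$ and $\ell(F)=\alpha$.
\end{lemma}

\begin{proof}
Truncating all utilities at $\tau$ weakly preserves the leximin order.
In an easy instance, the truncated vector of a leximin piece is therefore at least as good as $(g_1,\dots,g_n)$ in this order.
It is also at most $(g_1,\dots,g_n)$ in every coordinate, so the two vectors are equal.

Suppose that $\ell(S)\ge\tau$, and take $S_0\subseteq S$ of length $\tau$.
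Then $u_i(S_0)\le g_i$ for all $i$, and $\sum_i u_i(S_0)\ge2\tau$.
Adding length $g_i-u_i(S_0)$ of $W_i\setminus S_0$ for each $i$ meets all targets with total length at most $\tau+n\tau-2\tau=\alpha$.
So in a hard instance $\ell(S)<\tau$, and hence $\sigma_i\le g_i$.
The piece $S$ together with length $q_i$ of each $P_i$ meets all targets, so $\Delta>0$.
Finally, $\sum_i u_i(F)\le\ell(F)+\sum_i\sigma_i-\ell(S)$, with equality if $S\subseteq F\subseteq\bigcup_i W_i$.
For $\ell(F)=\alpha$, the right-hand side is $\sum_i g_i-\Delta$.
\end{proof}

Consider a hard instance, and let $V=\bigcup_{j\ge3}W_j$ and $C=(W_1\cap W_2)\setminus V$.
The \emph{residual problem} has agents $1$ and $2$, the cake $[0,1]\setminus V$, and the budget
\[
\alpha'=\alpha-\ell(V)+\sum_{j\ge3}(\ell(W_j)-g_j).
\]
Its cake and its budget do not depend on $W_1$ or $W_2$.
Since $V$ is the disjoint union of $S\cap V$ and $P_3,\dots,P_n$, and $\ell(W_j)-g_j=\ell(P_j)-q_j$, we also have
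\begin{equation}
\label{eq:residual}
\alpha'=\alpha-\ell(S\cap V)-\sum_{j\ge3}q_j=\ell(C)+q_1+q_2-\Delta.
\end{equation}
The definition of $\alpha'$ gives $\alpha'\ge\alpha-(n-2)\tau=\tau$ and $\alpha'\ge\alpha-\ell(V)$.
Together with \eqref{eq:residual} and Lemma~\ref{lem:hard}, this yields
\begin{equation}
\label{eq:fraction}
\ell(C)<\alpha'<\ell\bigl((W_1\cup W_2)\setminus V\bigr)
\qquad\text{and}\qquad
\frac{\alpha'}{1-\ell(V)}\ge\frac{\alpha'}{1-\alpha+\alpha'}\ge\rho.
\end{equation}

On a hard instance, our mechanism proceeds as follows.
\begin{enumerate}
\item Apply Theorem~\ref{thm:two} to the residual problem, after concatenating and rescaling its cake.
By \eqref{eq:residual} and \eqref{eq:fraction}, the result is $C\cup X_1\cup X_2$ with $X_i\subseteq P_i$ and $\ell(X_1)+\ell(X_2)=q_1+q_2-\Delta$.
\item If $\ell(X_1)>q_1$, shrink $X_1$ to length $q_1$ and enlarge $X_2$ within $P_2$ to length $q_2-\Delta$.
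Act symmetrically if $\ell(X_2)>q_2$; at most one of these cases occurs.
Call the resulting pieces $Y_1$ and $Y_2$.
\item For $j\ge3$, choose $Y_j\subseteq P_j$ of length $q_j$.
Select $A=S\cup Y_1\cup\dots\cup Y_n$, and set $A_i=A\cap W_i$ for all $i$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:PO}]
By Lemma~\ref{lem:upper}, it suffices to analyze this mechanism.
On a hard instance, $\ell(A)=\alpha$ and $A$ attains equality in \eqref{eq:welfare}.
The mechanism is therefore Pareto optimal on all instances.
For a hard instance and $i\in\{1,2\}$, let
\[
\tilde u_i=\sigma_i+\ell(X_i)=\ell(W_i\cap V)+u_i(C\cup X_1\cup X_2).
\]
By construction, agents $j\ge3$ receive exactly $g_j$, and
\begin{equation}
\label{eq:bounds}
g_i-\Delta\le u_i(A)\le g_i,\qquad u_i(A)\ge\min\{g_i,\tilde u_i\}\qquad\text{for }i\in\{1,2\}.
\end{equation}

We first check the ratio.
Theorem~\ref{thm:two} and \eqref{eq:fraction} give $\tilde u_i\ge\rho\,\ell(W_i)$.
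With Lemma~\ref{lem:hard} and \eqref{eq:bounds}, it follows that every agent in every instance receives at least $\min\{\tau,\rho\,\ell(W_i)\}$.
This suffices if $\ell(W_i)\le1-\alpha+\tau$.
Otherwise, $(1-\rho)\ell(W_i)\ge1-\alpha$, and (P2) gives $u_i(A)\ge\ell(W_i)-(1-\alpha)\ge\rho\,\ell(W_i)$.

For truthfulness, let agent $i$ turn an instance $R$ into $R'$ by lying, and let $v$ be her true utility afterwards.
We mark the objects of $R'$ with primes, except that $\alpha'$ remains the residual budget.
The targets of the other agents do not change.

\underline{Case 1}: Both instances are easy.
Then $v\le u_i(A)$ by Theorem~\ref{thm:leximin}.

\underline{Case 2}: $R'$ is hard, and either $R$ is easy or $i\ge3$.
In a hard instance, every agent has access to length at most $\tau$.
Hence $v\le g_i\le u_i(A)$.

\underline{Case 3}: $R$ is hard, and $A'$ meets the targets of all agents other than $i$.
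This includes the case where $R$ is hard and $R'$ is easy.
Applying \eqref{eq:welfare} to $A'$ in the instance $R$ gives $v\le u_i(A')\le g_i-\Delta\le u_i(A)$.

\underline{Case 4}: None of the above holds.
Then both instances are hard and, without loss of generality, $i=1$ and $A'$ misses the target of agent~2.
So Step~2 did not enlarge $X_1'$, and $A_1'\subseteq V\cup C'\cup X_1'$.
The two residual problems have the same cake and budget, so truthfulness in Theorem~\ref{thm:two} gives $v\le\tilde u_1$.
As in Case~2, we also have $v\le g_1$.
Hence $v\le u_1(A)$ by \eqref{eq:bounds}.
\end{proof}

\section{Impossibility Results Without Blocking}
\label{sec:impossibility}

In this section, we establish the two zeros in Table~\ref{tab:results}.
The first shows that without blocking, some dependence on positions is necessary for any fairness at all.

\begin{theorem}
\label{thm:oblivious}
Let $n\ge2$ and $\alpha\in(0,1)$.
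Every truthful and position oblivious mechanism without blocking gives some agent utility $0$ in some instance.
\end{theorem}

\begin{proof}
Suppose that such a mechanism always gives every agent positive utility.
Let agents $3,\dots,n$ desire the whole cake throughout.
The utilities of agents $1$ and $2$ are then functions $U_1(s,w,c)$ and $U_2(s,w,c)$ of $s=\ell(W_1)$, $w=\ell(W_2)$, and $c=\ell(W_1\cap W_2)$, where $(s+w-1)^+\le c\le\min\{s,w\}$.

If $A$ is the outcome of any instance with $\ell(W_2)=w$, then for all admissible $s$ and $c$,
\begin{equation}
\label{eq:ride}
U_1(s,w,c)\ge\min\{c,\ell(A\cap W_2)\}+\min\{s-c,\ell(A\setminus W_2)\}.
\end{equation}
Indeed, some piece with length $c$ inside $W_2$ and length $s-c$ outside it overlaps $A$ by this amount, and an agent~1 who desires that piece can obtain $A$ by lying.
The symmetric inequality holds for agent~2.

For $w\in(0,1)$, let $\varphi_1(w)$ be the supremum of $\ell(A\cap W_2)$ over the instances with $\ell(W_2)=w$ whose outcome has $\ell(A\setminus W_2)>0$.
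Define $\varphi_2(s)$ symmetrically.
Instances with disjoint $W_1$ and $W_2$ show that $\varphi_i(x)>0$, and clearly $\varphi_i(x)\le\min\{x,\alpha\}$.
We claim that for $s,w\in(0,1)$,
\begin{equation}
\label{eq:climb}
\min\{\varphi_1(w),\varphi_2(s)\}>s+w-1\quad\Longrightarrow\quad\min\{\varphi_1(w),\varphi_2(s)\}\ge\min\{s,w\}.
\end{equation}

To prove this, let $c_0=(s+w-1)^+$ and $\mu=\min\{s,w\}>c_0$.
By the hypothesis and \eqref{eq:ride}, both $U_1(s,w,c_0)$ and $U_2(s,w,c_0)$ exceed $c_0$.
Choose $\eta>0$ such that both are at least $c_0+\eta$.
Call $c\in[c_0,\mu-\eta]$ \emph{good} if $U_1(s,w,c)$ and $U_2(s,w,c)$ are both at least $c+\eta$, so that $c_0$ is good.
If $c$ is good, the outcome $A$ of an instance with parameters $(s,w,c)$ satisfies
\[
\ell(A\cap W_i)\ge c+\eta\qquad\text{and}\qquad\ell(A\setminus W_i)\ge\eta\qquad\text{for }i=1,2,
\]
where the second inequality holds because the other agent receives at most $c$ from $W_i$.
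By \eqref{eq:ride}, every $c'\in[c,c+\eta]$ with $c'\le\mu-\eta$ is then good as well.
After finitely many steps we find that $\mu-\eta$ is good, and the displayed inequalities for this value prove \eqref{eq:climb}.

Now let $x^*$ be the largest number in $[0,1]$ such that $\varphi_1(y)=\varphi_2(y)=y$ for all $y\in(0,x^*)$.
Then $x^*\le\alpha<1$.
We first show that $\varphi_i(x)\ge x^*$ for all $x\in(0,1)$ with $x\ge x^*$.
If, say, $\varphi_1(x)<x^*$, choose $y$ with
\[
\varphi_1(x)<y<\min\{x^*,\ \varphi_1(x)+1-x\}.
\]
Both $\varphi_1(x)$ and $\varphi_2(y)=y$ exceed $x+y-1$, so \eqref{eq:climb} gives $\varphi_1(x)\ge y$, a contradiction.

Finally, take any positive $y$ with $x^*\le y<(1+x^*)/2$.
Then $\varphi_i(y)\ge x^*>2y-1$ for both $i$, so \eqref{eq:climb} with $s=w=y$ gives $\varphi_1(y)=\varphi_2(y)=y$.
This contradicts the maximality of $x^*$.
\end{proof}

Our second result shows that Theorem~\ref{thm:two} does not extend to a third agent, even with a weaker guarantee.

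\begin{theorem}
\label{thm:PO-zero}
Let $n\ge3$ and $\alpha\in(0,1)$.
Every truthful and Pareto optimal mechanism without blocking has egalitarian ratio $0$.
\end{theorem}

\begin{proof}
Suppose that the ratio is $r>0$, and let $g=r(1-\alpha)/n$.
Since $r\le\alpha$, we have $g<\min\{\alpha,1-\alpha\}$.
Take disjoint pieces $T,P_1,\dots,P_n$ with $\ell(T)=\alpha-g$ and $\ell(P_i)=(1-\alpha)/n$, and let $W_i=T\cup P_i$.

Suppose that agent $i$ reports only $P_i$.
The reported pieces still cover length $1-g>\alpha$, so by (P2) the outcome $A'$ has length $\alpha$ and lies in their union.
By the egalitarian ratio, $\ell(A'\cap P_i)\ge g$.
If $A'$ contains a positive length of some $P_j$ with $j\ne i$, then $T\subseteq A'$ by (P3), because $T$ is claimed by $j$ and at least one further agent.
Otherwise, $A'\subseteq T\cup P_i$.
In both cases, $u_i(A')=\alpha$.

By truthfulness, every agent receives utility $\alpha$ in the original instance.
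The outcome then has length $\alpha$ and lies in $\bigcap_i W_i=T$, which is impossible.
\end{proof}

\section{Conclusion and Future Work}

We have determined the best egalitarian ratio of truthful cake sharing mechanisms for piecewise uniform utilities, with and without blocking, Pareto optimality, and position obliviousness.
Truthfulness alone costs nothing, and blocking improves the ratio only when one of the other two properties is required.

Several questions remain.
Our Pareto optimal mechanism for $n\ge3$ treats two agents specially, and it would be interesting to attain its ratio anonymously.
One may also ask which guarantees for groups of agents are compatible with truthfulness in the absence of blocking.
For piecewise constant utilities, Appendix~\ref{app:constant} determines the best ratio with blocking only up to a factor of two, and we do not know whether a positive ratio is possible without blocking.

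\appendix

\section{Piecewise Constant Utilities}
\label{app:constant}

In this appendix, each agent reports a nonnegative piecewise constant density $f_i$ with positive integral, and $u_i(S)=\int_S f_i$.
The egalitarian ratio compares $u_i(A_i)$ with $u_i([0,1])$.
We first show that Theorem~\ref{thm:sweep} does not extend to this setting.
The instances are adapted from the cake cutting impossibility of \citet{BuSoTa23}; we make one density almost constant so that blocking has almost no effect.

\begin{theorem}
Let $n\ge2$ and $\alpha\in(0,1)$.
For piecewise constant utilities, no truthful mechanism has egalitarian ratio $\alpha$, even with blocking.
\end{theorem}

\begin{proof}
Suppose that one does.
Fix the densities of agents $3,\dots,n$, and describe an instance by the densities of agents $1$ and $2$.
In the instance $(1,1)$, both agents must have access to the same piece $X$ of length $\alpha$.
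Let $f$ be any density for which $X$ is the unique best feasible piece.
In the instance $(1,f)$, truthfulness for agent~2 forces $A=X$, and the ratio forces $A_1=X$.
Thus, whenever agent~2 reports such a density, agent~1 can obtain $X$.

Let $f_2=1+\mathbf 1_X$.
In the instance $(3-f_2,f_2)$, the two guarantees sum to $3\alpha$, which is the largest possible total utility.
So both guarantees are tight and both agents have access to the same piece $Y$ of length $\alpha$.
Since $u_2(Y)=\alpha(1+\alpha)$, we have $\ell(X\cap Y)=\alpha^2$.
For $\varepsilon\in(0,1)$, define
\[
f_1^*=\varepsilon^{-1}\mathbf 1_{X\cap Y}+\mathbf 1_{Y\setminus X},\qquad
f_2^*=1+\varepsilon\mathbf 1_{X\setminus Y}+\varepsilon^2\mathbf 1_{X\cap Y}.
\]
The unique best feasible pieces for these densities are $Y$ and $X$, respectively.
By truthfulness for agent~1, the instance $(f_1^*,f_2)$ has outcome $Y$, so agent~2 receives at most $\alpha+\alpha^2$ there.

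Consider the allocation for $(f_1^*,f_2^*)$.
Agent~1 could obtain $X$, so $\ell(A\cap X\cap Y)\ge\alpha^2-\varepsilon$.
The guarantee of agent~2 gives
\[
\ell(A_2)+\varepsilon\,\ell(A_2\cap(X\setminus Y))+\varepsilon^2\,\ell(A_2\cap X\cap Y)\ge\alpha+\varepsilon\alpha^2(1-\alpha).
\]
Hence $\ell(A_2)\ge\alpha-\varepsilon$, and so $\ell(A_2\cap X\cap Y)\ge\alpha^2-2\varepsilon$.
Since $\ell(A_2)\le\alpha$, we also get $\ell(A_2\cap(X\setminus Y))\ge\alpha^2(1-\alpha)-\varepsilon$.
The value of $A_2$ under $f_2$ is therefore at least $\alpha+\alpha^2+\alpha^2(1-\alpha)-4\varepsilon$.
For small $\varepsilon$, agent~2 gains in the instance $(f_1^*,f_2)$ by reporting $f_2^*$, a contradiction.
\end{proof}

With blocking, a ratio independent of $n$ is nevertheless attainable.
Note that $1-\sqrt{1-\alpha}>\alpha/2$.

\begin{theorem}
Let $n\ge2$, $\alpha\in(0,1)$, and $0<r<1-\sqrt{1-\alpha}$.
For piecewise constant utilities, there is a truthful mechanism with blocking whose egalitarian ratio is at least $r$.
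\end{theorem}

\begin{proof}
Since $2r-r^2<\alpha$, we can fix a positive integer $L$ with $2r-r^2+n/L\le\alpha$.
Let $m_i$ be the least number of intervals in a partition on whose parts $f_i$ is constant.
For agent $i$, divide the cake into $L\cdot\max_{j\ne i}m_j$ equal cells, and let $A_i$ consist of a most valuable $r$ fraction of each cell.
Let $A=\bigcup_i A_i$.
Agent $i$ cannot influence her own cells, so the mechanism is truthful under any tie-breaking, and $u_i(A_i)\ge r\,u_i([0,1])$.

It remains to break ties so that $A$ is feasible.
Suppose without loss of generality that $m_1$ is largest, and choose $A_1$ first.
All other agents have the same $Lm_1$ cells.
The cells whose interior contains a discontinuity of one of $f_2,\dots,f_n$ have total length at most $n/L$.
In every other cell, these agents are indifferent, and we give them all the same part, chosen to overlap $A_1$ as much as possible.
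If $A_1$ occupies a fraction $\theta$ of such a cell, then $A$ occupies the fraction $\max\{\theta,r\}\le r+(1-r)\theta$.
As $\ell(A_1)=r$, we obtain $\ell(A)\le n/L+r+(1-r)r\le\alpha$.
\end{proof}

\end{document}
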